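\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\def\r{{\mathbb R}}
\def\z{{\mathbb Z}}
\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\T{{\mathbb T}}
\def\L{{\mathscr L}}
\def\G{{\mathscr G}}
\def\TT{{\mathcal T}}
\def\ee{\mathrm{e}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large\bf The minimum of a branching random walk outside\\[3pt]
the boundary case, without tail assumptions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\leftskip=1.5cm \rightskip=1.5cm \small
\noindent{\slshape\bfseries Summary.}
We consider a non-lattice branching random walk whose free energy has a first order phase transition. The convergence in law of its minimum was known when the associated random walk has a regularly varying left tail (Barral, Hu and Madaule) or a stretched exponential one of index $b<\frac12$ (Chen and Hou), under restrictions on the dependence between siblings. We prove that the minimum, centered at its median, converges in law whatever the tail and whatever the dependence. The $L\log L$ condition can also be dropped if the mean number of children is finite. As applications, we prove the conjecture of Barral, Hu and Madaule on the low temperature Gibbs measures, and we compute the centering and the extremal process for independent displacements with a stretched exponential tail of any index $b\in(0,1)$.

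\medskip
\noindent{\slshape\bfseries Keywords.} Branching random walk, minimal position, first order phase transition, ratio limit theorem, Gibbs measure.

\medskip
\noindent{\slshape\bfseries 2020 Mathematics Subject Classification.} 60J80, 60F05, 60G70.
\par}

\section{Introduction}

Let $(V(u),u\in\T)$ be a real-valued branching random walk started from one particle at $0$. The particles reproduce independently, and the displacements of the children of each of them are distributed as a given point process $\L$. We write $|u|$ for the generation of $u$, $\nu\le\infty$ for the number of children of the root, ${\bf S}$ for the event of survival, and $q:=\p({\bf S})$, which is supposed positive. Put
$$M_n:=\inf_{|u|=n}V(u),\qquad \phi(\beta):=\log\e\Big[\sum_{|u|=1}\ee^{-\beta V(u)}\Big].$$
If $\phi$ is finite somewhere on $(0,\infty)$, then by the theorem of Hammersley \cite{Ham}, Kingman \cite{Kin} and Biggins \cite{Big76} (see \cite[Theorem 1.3]{Shi}),
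\begin{equation}\label{HKB}
\frac{M_n}{n}\longrightarrow-\inf_{\beta>0}\frac{\phi(\beta)}{\beta}\qquad\text{a.s. on }{\bf S}.
\end{equation}
When the infimum is attained, an affine change of the positions brings us to the case where it is attained at $\beta=1$ and
\begin{equation}\label{H1}
\phi(1)=0.
\end{equation}
Then $W_n:=\sum_{|u|=n}\ee^{-V(u)}$ is a martingale, with limit $W_\infty$. The associated random walk $(S_n)$ starts from $0$ and has i.i.d.\ increments distributed as $X$, where
$$\E[f(X)]:=\e\Big[\sum_{|u|=1}f(V(u))\,\ee^{-V(u)}\Big].$$

In the boundary case $\E[X]=0$, the phase transition of the free energy is of second order, and A\"{\i}d\'ekon \cite{Aid} proved under moment conditions that $M_n-\frac32\log n$ converges in law. We are concerned with the first order phase transition, that is, with the case
\begin{equation}\label{H2}
m:=\E[X]\in(0,\infty),\qquad \phi(\beta)=\infty\quad\text{for all }\beta>1.
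\end{equation}
The second condition means that $X^-$ has no exponential moment. Under \eqref{H1} and \eqref{H2}, the limit $W_\infty$ is non-degenerate if and only if
\begin{equation}\label{H3}
\e[W_1\log^+W_1]<\infty,
\end{equation}
and in that case $W_n\to W_\infty$ in $L^1$ and $\p(W_\infty>0)=q$ (Biggins \cite{Big77}, Lyons \cite{Lyo}).

The study of $M_n$ under \eqref{H2} was initiated by Barral, Hu and Madaule \cite{BHM}. Besides \eqref{H3}, they assume that $X$ has a density $|x|^{-\alpha-1}\ell(|x|)$ near $-\infty$, with $\alpha>1$ and $\ell$ slowly varying, and that $X^+$ has a moment of some order larger than $3$. They also impose three conditions on the siblings of a particle which makes a large drop. They obtain, for some $c_*>0$,
\begin{equation}\label{BHM}
\lim_{n\to\infty}\p\big(M_n\ge(\alpha+1)\log n-\log\ell(n)+x\big)=\e\big[\exp(-c_*\ee^xW_\infty)\big].
\end{equation}
Recently Chen and Hou \cite{CH} obtained the analogous result, and the convergence of the extremal process, for i.i.d.\ displacements when the density of $X$ is stretched exponential of index $b<\frac12$. They leave open the range $b\in[\frac12,1)$. Both proofs locate the ancestral path of a minimal particle, which requires precise knowledge of the tail of $X$.

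We show that the limit law in \eqref{BHM} depends on none of these regularity assumptions. All that we ask of the law of $X$, beyond \eqref{H2}, is that
\begin{equation}\label{NL}
X\text{ is not supported by a set of the form }a+d\z .
\end{equation}
Moreover, \eqref{H3} may be replaced by the following condition, which holds whenever $\e[\nu]<\infty$:
\begin{equation}\label{H4}
\nu<\infty\text{ a.s.},\qquad\phi(\beta)<\infty\quad\text{for some }\beta\in[0,1).
\end{equation}
To describe the limit in that case we quote a result on the smoothing transform. It applies because $\phi(\beta)\ge(1-\beta)m>0$ for $\beta<1$, by Jensen's inequality.

\begin{Proposition}[{Alsmeyer, Biggins and Meiners \cite[Proposition 2.1 and Theorem 2.2]{ABM}}]\label{P:ABM}
Assume \eqref{H1}, \eqref{H2}, \eqref{NL} and \eqref{H4}. There is a finite random variable $Z\ge0$ with $\p(Z>0)>0$ such that the following holds. The nonincreasing solutions $f:[0,\infty)\to[0,1]$ of
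$$f(t)=\e\Big[\prod_{|u|=1}f(t\ee^{-V(u)})\Big]$$
which satisfy $f(0+)=1$ and take some value in $(0,1)$ are exactly the functions $t\mapsto\e[\ee^{-ctZ}]$, $c>0$.
\end{Proposition}

Under \eqref{H3} we set $Z:=W_\infty$. Otherwise we fix a variable $Z$ as in Proposition \ref{P:ABM}. Our main result is the following.

\begin{theorem}\label{T:main}
Assume \eqref{H1}, \eqref{H2}, \eqref{NL}, and at least one of \eqref{H3} and \eqref{H4}. There is a deterministic sequence $(a_n)$, with $a_{n+1}-a_n\to0$, such that
$$\lim_{n\to\infty}\p(M_n\ge a_n+x)=\e\big[\exp(-\ee^xZ)\big]\qquad\text{uniformly in }x\in\r.$$
In particular, conditionally on ${\bf S}$, $M_n$ minus its median converges in law.
\end{theorem}

\begin{Remark}\rm
The hypotheses of \cite{BHM} and of \cite{CH} imply those of Theorem \ref{T:main}. The theorem also covers lacunary or purely atomic left tails, and arbitrary simultaneous drops among siblings. At this level of generality we are not aware of an earlier proof even of tightness; the general criterion of Bramson and Zeitouni \cite{BZ} needs conditions on the tails. On the other hand, Theorem \ref{T:main} gives no formula for $a_n$, which is defined as a shifted quantile of $M_n$. Under the hypotheses of \cite{BHM}, it is identified by \eqref{BHM}.
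\end{Remark}

The centering plays no role for the Gibbs measures. Suppose that $\T$ is the $s$-adic tree, let $\Sigma:=\{0,\dots,s-1\}^{\mathbb N}$, and let $[u]\subset\Sigma$ be the cylinder of $u$. The Gibbs measure $\mu_{\beta,n}$ is the probability measure on $\Sigma$ which spreads uniformly on each $[u]$, $|u|=n$, a mass proportional to $\ee^{-\beta V(u)}$. The Mandelbrot measure is defined by $\mu([u]):=\ee^{-V(u)}W_\infty(u)$, where $W_\infty(u)$ is the martingale limit of the subtree rooted at $u$. Given $\mu$, let $(\sigma_i,z_i)$ be a Poisson point process on $\Sigma\times(0,\infty)$ with intensity $\mu(\dd\sigma)z^{-1-1/\beta}\dd z$, and put $\zeta_\beta:=\sum_iz_i\delta_{\sigma_i}$. The next statement was conjectured in the introduction of \cite{BHM}, by analogy with the boundary case \cite{BRV}.

\begin{theorem}\label{T:Gibbs}
Assume \eqref{H1}, \eqref{H2}, \eqref{H3} and \eqref{NL}, on the $s$-adic tree. For every $\beta>1$, $\mu_{\beta,n}$ converges in law to $\zeta_\beta/\zeta_\beta(\Sigma)$, for the topology of weak convergence.
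\end{theorem}

Our last result identifies the centering in the range left open in \cite{CH}. As in that paper, suppose that
\begin{equation}\label{iid}
\L=\sum_{i=1}^\nu\delta_{\xi_i},\qquad(\xi_i)\text{ i.i.d.\ and independent of }\nu,\qquad\e[\nu\log^+\nu]<\infty,
\end{equation}
and that $X$ has a density $f_X$ near $-\infty$ with
\begin{equation}\label{Wei}
f_X(-y)\sim\ee^{-R(y)}\quad(y\to\infty),\qquad R(y):=\lambda y^b+\lambda_1\log y+\lambda_2,
\end{equation}
where $\lambda>0$, $b\in(0,1)$ and $\lambda_1,\lambda_2\in\r$. Since $\E[\ee^X]=\e[\nu]<\infty$, all the cumulants $\gamma_i$ of $X$ are finite. Fix an integer $k_0>1/(1-b)$ and define, for large $n$,
\begin{equation}\label{alpha}
Q(\theta):=\sum_{i=1}^{k_0}\frac{\gamma_i}{i!}(-\theta)^i,\qquad
\alpha_n:=\min_{mn/2\le L\le2mn}\frac{R(L)-LR'(L)-nQ(R'(L))}{1+R'(L)}.
\end{equation}

\begin{theorem}\label{T:Wei}
Assume \eqref{H1}, \eqref{H2}, \eqref{iid} and \eqref{Wei}. Then $c_*:=\sum_{r\ge0}\e[\ee^{-M_r}]$ is finite and
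$$\lim_{n\to\infty}\p(M_n\ge\alpha_n+x)=\e\big[\exp(-c_*\ee^xW_\infty)\big],\qquad x\in\r.$$
Moreover, $\sum_{|u|=n}\delta_{V(u)-\alpha_n}$ converges in law, for the vague topology, to $\sum_i\sum_{|u|=r_i}\delta_{z_i+V^{(i)}(u)}$. Here, given $W_\infty$, $(z_i,r_i)$ is a Poisson point process on $\r\times\{0,1,\dots\}$ with intensity $W_\infty\ee^z\dd z$ times the counting measure, and the $V^{(i)}$ are independent copies of $V$.
\end{theorem}

\begin{Remark}\rm
One has $\alpha_n\sim\lambda(mn)^b$. For $b<\frac23$, a Taylor expansion of \eqref{alpha} gives
$$\alpha_n=R(mn)-R(mn)R'(mn)-\tfrac12\gamma_2\,nR'(mn)^2+o(1).$$
The two corrections vanish in the limit exactly when $b<\frac12$, in which case we recover the centering of \cite{CH}. Higher cumulants enter as $b$ increases.
\end{Remark}

\section{Outline of the proof}\label{S:outline}

The hypotheses of Theorem \ref{T:main} are in force from now on. We do not try to locate the path of a minimal particle, and study instead the recursion satisfied by the law of $M_n$.

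For a countable family $p=(p_i)$ of nonnegative numbers, let $\pi(p):=1-\prod_i(1-p_i\wedge1)$. For a Borel function $f\ge0$, let
$$\TT f(x):=\e\Big[\pi\big((f(x-V(u)))_{|u|=1}\big)\Big].$$
The operator $\TT$ is monotone and commutes with translations. By the branching property, $\TT^n$ is given by the same formula with $|u|=n$. In particular,
$$\TT^nf\le q_n:=\p(\exists u:|u|=n),\qquad q_n\downarrow q .$$
The function
$$\Phi(x):=1-\e\big[\exp(-\ee^xZ)\big]$$
is continuous and strictly increasing, and $\TT\Phi=\Phi$. Its limits are $\Phi(-\infty)=0$ and $\Phi(+\infty)=q$, because $\p(Z=0)<1$ is a fixed point of the generating function of $\nu$. Under \eqref{H3}, $\Phi(x)\sim\ee^x$ as $x\to-\infty$.

Let $\G$ be the set of nondecreasing functions $g:\r\to[0,1]$, not identically zero, such that $\ee^{-x}g(x)$ is bounded. It is stable under $\TT$. Given $g\in\G$, we write
$$G_n:=\TT^ng,\qquad H_n(x):=\ee^{-x}G_n(x),\qquad d_n:=\inf\{x:G_n(x)>q/2\}.$$
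Define $x_*$ by $\Phi(x_*)=q/2$, and let $a_n(g):=d_n-x_*$.

\begin{Proposition}\label{P:gen}
For every $g\in\G$,
$$a_{n+1}(g)-a_n(g)\to0\qquad\text{and}\qquad\sup_{x\in\r}\big|G_n(a_n(g)+x)-\Phi(x)\big|\to0 .$$
\end{Proposition}

The main estimate is a one-sided ratio inequality. Fix $\rho\in(0,m/4)$ such that $\P(X>m+2\rho)>0$.

\begin{Proposition}\label{P:key}
Let $g\in\G$ satisfy $\sup g<q$, and let $\eps>0$. There exists $j_0(\eps)$ such that for each $j\ge j_0(\eps)$ one can find $K,c>0$ with
\begin{equation}\label{key}
H_n(x)\le(1+\eps)\,H_{n-j}(x-h)+K\ee^{-cn}
\end{equation}
for all $n\ge j$, all $x\in\r$ and all $h$ such that $|h-mj|\le2\rho j$.
\end{Proposition}

To prove \eqref{key}, we write $H_n(x)$ as an expectation over paths of $(S_n)$ with a killing factor. Deleting a block of $j$ steps of sum close to $h$, and starting from $x-h$ rather than $x$, can only reduce the killing. Up to an exponentially small probability, a path contains nearly the expected number of such blocks, and counting them gives \eqref{key}. This count is borrowed from the proof of the strong ratio limit theorem of Chung and Erd\H{o}s \cite{CE}. The point here is that the comparison principle for $\TT$ makes it compatible with the nonlinearity. Feynman--Kac representations of this kind go back to Bramson \cite{Bra}; see \cite{LS} for a discrete version.

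Since the speed \eqref{HKB} is zero, $H_n$ is not exponentially small near $d_n$, so the error term in \eqref{key} is negligible there. This is enough to determine all the limit points of $G_n(d_n+\cdot)$.

\begin{Proposition}\label{P:small}
Let $g\in\G$ satisfy $\sup g<q$. Then $G_{n+k}(d_n+x)\to\Phi(x+x_*)$ for all $k\in\z$ and $x\in\r$.
\end{Proposition}

\noindent{\it Proof of Proposition \ref{P:gen} as a consequence of Proposition \ref{P:small}.}
Let $\eps>0$ be small. Choose $n_0$ with $(1-\eps)q_{n_0}<q$, and set $g':=(1-\eps)G_{n_0}$. Then $g'\in\G$ and $\sup g'<q$. By Lemma \ref{L:pi} below,
$$(1-\eps)G_{n+n_0}\le\TT^ng'\le G_{n+n_0}.$$
The convergence in Proposition \ref{P:small} is uniform in $x$, since the functions are monotone and bounded by $q_{n+k}\to q$. Applying it to $g'$, we get a sequence $(a_n')$ such that
$$\limsup_{n\to\infty}\,\sup_x|G_{n+k}(x)-\Phi(x-a_n')|\le\eps,\qquad k=0,1.$$
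As $\Phi$ is continuous and strictly increasing, $\limsup_n|a_{n+k}(g)-a_n'|$ is bounded, for $k=0,1$, by a quantity which tends to $0$ with $\eps$. Both assertions now follow from the uniform continuity of $\Phi$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{T:main}.}
Apply Proposition \ref{P:gen} to $g=1_{[0,\infty)}$, for which $G_n(x)=\p(M_n\le x)$. For the last assertion, note that $\p(M_n<\infty,\,{\bf S}^c)=q_n-q\to0$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{T:Gibbs}.}
We pass from the partition function to the measure as in \cite{BRV}. The function $g(x):=1-\exp(-\ee^{\beta x})$ belongs to $\G$. With $Y_n:=\sum_{|u|=n}\ee^{-\beta V(u)}$, we have $1-G_n(x)=\e[\exp(-\ee^{\beta x}Y_n)]$. By Proposition \ref{P:gen}, for fixed $k\ge0$ and $t\ge0$,
$$\e\big[\exp(-t\,\ee^{\beta a_n(g)}Y_{n-k})\big]\longrightarrow\e\big[\exp(-t^{1/\beta}W_\infty)\big].$$
Let $\widetilde\mu_n:=\ee^{\beta a_n(g)}Y_n\,\mu_{\beta,n}$. Conditioning on the first $k$ generations, we get for all $t_u\ge0$
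$$\e\Big[\exp\Big(-\sum_{|u|=k}t_u\,\widetilde\mu_n([u])\Big)\Big]\longrightarrow\e\Big[\exp\Big(-\sum_{|u|=k}t_u^{1/\beta}\mu([u])\Big)\Big].$$
The limit is the Laplace transform of $(c\,\zeta_\beta([u]))_{|u|=k}$, with $c=(\beta\,\Gamma(1-1/\beta))^{-\beta}$. The space $\Sigma$ is compact and the locally constant functions are dense in $C(\Sigma)$, so $\widetilde\mu_n\to c\,\zeta_\beta$ in law. Here $q=1$, so $\zeta_\beta(\Sigma)\in(0,\infty)$ a.s., and we may normalize. \qed

\medskip
Section \ref{S:prel} contains some preliminary facts. Propositions \ref{P:key} and \ref{P:small} are proved in Sections \ref{S:key} and \ref{S:small}, and Theorem \ref{T:Wei} in Section \ref{S:Wei}. The letters $K$ and $c$ stand for positive constants which may vary from line to line.

\section{Preliminaries on the random walk $(S_n)$ and the operator $\TT$}\label{S:prel}

\begin{Lemma}\label{L:pi}
We have $1-\exp(-\sum_ip_i)\le\pi(p)\le\sum_ip_i$ and $\pi(p+p')\le\pi(p)+\pi(p')$. For $\kappa\ge1$ we have $\pi(\kappa p)\le\kappa\pi(p)$. If at least two of the $p_i$ are greater than or equal to $\delta\in(0,1]$, then
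\begin{equation}\label{strict}
\pi(\kappa p)\le\kappa\pi(p)-(1-1/\kappa)\delta^2.
\end{equation}
\end{Lemma}

\noindent{\it Proof.}
The number $\pi(p)$ is the probability that some index is marked, when the indices are marked independently with probabilities $p_i\wedge1$. The first assertions follow from $1-s\le\ee^{-s}$ and the union bound. For the others, mark with probabilities $(\kappa p_i)\wedge1$, let $N$ be the number of marks, and keep each mark with probability $1/\kappa$. The index $i$ ends up marked with probability at most $p_i\wedge1$. Hence
$$\pi(p)\ge\kappa^{-1}\P(N\ge1)+\kappa^{-1}(1-\kappa^{-1})\P(N\ge2),$$
and $\P(N\ge1)=\pi(\kappa p)$. \qed

\begin{Lemma}\label{L:supp}
Let $\eta>0$. For all large $j$, every interval $J\subset[0,(m+2\rho)j+1]$ of length $\eta$ satisfies $\P(S_j\in J)>0$.
\end{Lemma}

\noindent{\it Proof.}
Choose $a<0$ and $a'>m+2\rho$ in the support of $X$. By \eqref{NL}, the differences of points of this support generate a dense subgroup of $\r$. So for some $r$, the support of $S_r$ contains two points $s$ and $s+d$ with $0<d<\eta/2$. Let $N:=\lceil(a'-a)/d\rceil$. The support of $S_j$ contains the points
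$$Ns+id+la'+(j-Nr-l)a,\qquad0\le i\le N,\quad0\le l\le j-Nr.$$
They leave no gap longer than $d$ between $aj+O(1)$ and $a'j+O(1)$. \qed

\medskip
Let $N_j(x):=\#\{u:|u|=j,\ V(u)\le x\}$. It is a.s.\ finite, since $W_j<\infty$.

\begin{Lemma}\label{L:count}
For every $\eps>0$, $N_j(\eps j)\to\infty$ a.s.\ on ${\bf S}$. Consequently, $d_n=o(n)$ for every $g\in\G$.
\end{Lemma}

\noindent{\it Proof.}
The limit in \eqref{HKB} is $0$. On ${\bf S}$, the number of particles of generation $k$ whose subtree survives tends to infinity with $k$. By \eqref{HKB}, each of them has a descendant below $\eps j$ in generation $j$, for all large $j$. This proves the first assertion. If $g(x_1)>0$, then
$$G_n(\eps n)\ge1-\e\big[(1-g(x_1))^{N_n(\eps n-x_1)}\big],$$
so $\liminf_nG_n(\eps n)\ge q$ and $d_n\le\eps n$ for large $n$. Finally $G_n(x)\le K\ee^x$, so $(d_n)$ is bounded below. \qed

\begin{Lemma}\label{L:mono}
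Let $g\in\G$.

(i) If $\sup g<q$, then for all large $j$ we have $G_n(x)\ge G_{n-j}(x-s)$ for all $n\ge j$, $x\in\r$ and $s\ge mj/2$.

(ii) There are $\delta_1,K,c>0$ such that $G_n(x)\le\delta_1$ implies $G_{n-i}(x-mi/2)\le K\ee^{-ci}G_n(x)$ for all $0\le i\le n$.
\end{Lemma}

\noindent{\it Proof.}
The function $F_j(t):=1-\e[(1-t)^{N_j(mj/2)}]$ is concave and nondecreasing on $[0,1]$, with $F_j(0)=0$. Since $G_{n-j}$ is nondecreasing,
\begin{equation}\label{Fj}
G_n(x)\ge F_j\big(G_{n-j}(x-mj/2)\big).
\end{equation}

(i) By Lemma \ref{L:count}, $F_j(\sup g)\ge\sup g$ for large $j$. By concavity, $F_j(t)\ge t$ on $[0,\sup g]$. So \eqref{Fj} with $n=j$ gives $\TT^jg\ge g(\cdot-mj/2)$, and it remains to apply $\TT^{n-j}$.

(ii) Fix $j$ with $\e[N_j(mj/2)]>2$, and $\delta_1>0$ such that $F_j(t)\ge2t$ on $[0,\delta_1]$. If $G_n(x)\le\delta_1$, then \eqref{Fj} forces $G_{n-j}(x-mj/2)\le G_n(x)/2$. Iterate this $\lfloor i/j\rfloor$ times. For the fewer than $j$ remaining generations, use $G_k\ge\p(M_1\le0)\,G_{k-1}$, where $\p(M_1\le0)>0$ by \eqref{H2}. \qed

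\medskip
We now attach to each step of the walk the elder siblings of the particle which makes it. Number the children of the root $1,2,\dots$, and define the law of a pair $(X,\Theta)$, where $\Theta$ is a finite point measure, by
$$\E[F(X,\Theta)]:=\e\Big[\sum_i\ee^{-V(i)}F\Big(V(i),\sum_{l<i}\delta_{V(l)}\Big)\Big].$$
Let $(X_t,\Theta_t)_{t\ge1}$ be independent copies of $(X,\Theta)$, with $S_t=X_1+\dots+X_t$. For $f:\r\to[0,1]$, put
$$\psi(f,x,\Theta):=\prod_{y\in\Theta}(1-f(x-y)),$$
the atoms being counted with multiplicity.

\begin{Lemma}\label{L:FK}
For $g\in\G$, $n\ge0$ and $x\in\r$,
\begin{equation}\label{FK}
H_n(x)=\E\Big[H_0(x-S_n)\prod_{t=1}^n\psi(G_{n-t},x-S_{t-1},\Theta_t)\Big].
\end{equation}
\end{Lemma}

\noindent{\it Proof.}
For $p_i\in[0,1]$ we have $\pi(p)=\sum_ip_i\prod_{l<i}(1-p_l)$. Hence
$$H_n(x)=\E\big[\psi(G_{n-1},x,\Theta)\,H_{n-1}(x-X)\big],$$
and \eqref{FK} follows by induction. \qed

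\section{Proof of Proposition \ref{P:key}}\label{S:key}

Choose $\eta\in(0,\frac12)$ with $\ee^{3\eta}\le1+\eps$. Take $j$ large enough for Lemma \ref{L:supp} and Lemma \ref{L:mono}\,(i) to apply. Given $h$ with $|h-mj|\le2\rho j$, choose an integer $l$ such that
$$J:=[l\eta,(l+1)\eta]\subset[h,h+2\eta],$$
and let $p:=\P(S_j\in J)$. For fixed $j$, only finitely many intervals $J$ occur. So by Lemma \ref{L:supp}, $p$ is bounded below by a positive constant which does not depend on $h$.

Denote by $Y$ the random variable under the expectation in \eqref{FK}. It satisfies $0\le Y\le\sup H_0<\infty$. Let $k:=\lfloor n/j\rfloor$. For $1\le i\le k$, let ${\cal B}_i$ be the block of pairs $(X_t,\Theta_t)$ with $(i-1)j<t\le ij$, and let $s_i:=S_{ij}-S_{(i-1)j}$ be its sum. We claim that
\begin{equation}\label{delete}
\E[Y\,|\,{\cal B}_i]\le H_{n-j}(x-s_i)\qquad\text{on }\{s_i\ge mj/2\}.
\end{equation}

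To see this, let $(X_t',\Theta_t')_{1\le t\le n-j}$ be the sequence obtained by deleting ${\cal B}_i$, with partial sums $S_t'$. It is i.i.d.\ and independent of ${\cal B}_i$. We examine the factors of $Y$ on the event $\{s_i\ge mj/2\}$.

\begin{itemize}
\item For $t\le(i-1)j$ we have $n-t\ge j$, so $G_{n-t}\ge G_{n-j-t}(\cdot-s_i)$ by Lemma \ref{L:mono}\,(i). Therefore
$$\psi(G_{n-t},x-S_{t-1},\Theta_t)\le\psi(G_{n-j-t},x-s_i-S'_{t-1},\Theta'_t).$$
\item The factors with $(i-1)j<t\le ij$ are at most $1$.
\item For $t>ij$ and $t':=t-j$, the factor of index $t$ equals $\psi(G_{n-j-t'},x-s_i-S'_{t'-1},\Theta'_{t'})$. Likewise, $H_0(x-S_n)=H_0(x-s_i-S'_{n-j})$.
\end{itemize}
Thus
$$Y\le H_0(x-s_i-S'_{n-j})\prod_{t=1}^{n-j}\psi(G_{n-j-t},x-s_i-S'_{t-1},\Theta'_t),$$
and \eqref{delete} follows from Lemma \ref{L:FK}.

If $s_i\in J$, then $s_i\ge h\ge mj/2$. Since $G_{n-j}$ is nondecreasing, we also have $H_{n-j}(x-s_i)\le\ee^{2\eta}H_{n-j}(x-h)$. Let $N:=\#\{i\le k:s_i\in J\}$. Summing \eqref{delete} over $i$ gives
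$$\E[YN]\le kp\,\ee^{2\eta}H_{n-j}(x-h).$$
The variable $N$ is binomial with parameters $k$ and $p$. By Chernoff's bound,
\begin{align*}
H_n(x)=\E[Y]&\le\frac{\E[YN]}{\ee^{-\eta}kp}+(\sup H_0)\,\P(N<\ee^{-\eta}kp)\\
&\le\ee^{3\eta}H_{n-j}(x-h)+(\sup H_0)\exp\big(-\tfrac12(1-\ee^{-\eta})^2kp\big).
\end{align*}
This proves \eqref{key}. \qed

\section{Proof of Proposition \ref{P:small}}\label{S:small}

By Helly's theorem and a diagonal argument, any subsequence has a further subsequence along which
$$G_{n+k}(d_n+x)\longrightarrow U_k(x)\qquad\text{for all }k\in\z,\ x\in\r.$$
In this section, limits in $n$ are taken along such a subsequence. The functions $U_k$ are nondecreasing, and
\begin{equation}\label{norm}
U_0\le q/2\ \text{ on }(-\infty,0),\qquad U_0\ge q/2\ \text{ on }(0,\infty).
\end{equation}
It suffices to find $x_0\in\r$ such that $U_k=\Phi(\cdot+x_0)$ for all $k$, because \eqref{norm} then forces $x_0=x_*$.

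We start with two inequalities. Proposition \ref{P:key} reads
\begin{equation}\label{key2}
G_n(y)\le(1+\eps)\ee^hG_{n-j}(y-h)+K\ee^{y-cn},\qquad y\in\r.
\end{equation}
Since $d_n=o(n)$, it follows that for $j\ge j_0(\eps)$, $|h-mj|\le2\rho j$, and all $k$ and $x$,
\begin{equation}\label{keyU}
U_k(x)\le(1+\eps)\ee^hU_{k-j}(x-h).
\end{equation}
Next, let
$$\widehat W_\ell:=\sum_{|u|=\ell}\ee^{-V(u)}1_{\{|V(u)-m\ell|\le\rho\ell\}}.$$
By the many-to-one formula and the law of large numbers,
\begin{equation}\label{LLN}
\e[W_\ell-\widehat W_\ell]=\P(|S_\ell-m\ell|>\rho\ell)\longrightarrow0.
\end{equation}
Fix $i\in\z$, $y\in\r$ and $\eps>0$, and let $\ell$ be large. For each $u$ counted in $\widehat W_\ell$, we may apply \eqref{keyU} at the point $(k+i,x+y)$, with $j=\ell+i$ and $h=V(u)+y$. This gives
$$U_{k-\ell}(x-V(u))\ge(1+\eps)^{-1}\ee^{-V(u)}\,\ee^{-y}U_{k+i}(x+y).$$
By Fatou's lemma, $U_k\ge\TT^\ell U_{k-\ell}$. So Lemma \ref{L:pi} yields, for all $\ell\ge\ell_0(i,y,\eps)$ and all $k$ and $x$,
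\begin{equation}\label{lower}
U_k(x)\ge1-\e\Big[\exp\Big(-\frac{\ee^{-y}U_{k+i}(x+y)}{1+\eps}\,\widehat W_\ell\Big)\Big].
\end{equation}

\medskip
\noindent{\bf The first case: \eqref{H3} holds.}
Define $x_0$ by $\ee^{x_0}:=\sup_{k,x}\ee^{-x}U_k(x)$. By \eqref{LLN}, $\widehat W_\ell\to W_\infty$ in $L^1$. In \eqref{lower}, let $\ell\to\infty$, then $\eps\to0$, and then take the supremum over $i$ and $y$. We obtain
\begin{equation}\label{sandwich}
\Phi(x+x_0)\le U_k(x)\le\ee^{x+x_0}\qquad\text{for all }k,x,
\end{equation}
and $x_0$ is finite by \eqref{norm}.

\begin{Lemma}\label{L:defect}
$U_{k+1}=\TT U_k$ for all $k$.
\end{Lemma}

\noindent{\it Proof.}
If $\nu<\infty$ a.s., this is bounded convergence. In general we must show that remote children do not contribute. For $A>0$, let $\pi_n^-(x)$ and $\pi_n^+(x)$ be the values of $\pi$ at the families $(G_n(x-V(u)))_{|u|=1}$ restricted to $V(u)\le A$ and to $V(u)>A$ respectively. Then
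\begin{equation}\label{split}
G_{n+1}(x)=\e\big[\pi_n^-(x)+(1-\pi_n^-(x))\,\pi_n^+(x)\big].
\end{equation}
Only finitely many children lie below $A$. Hence $\pi^-_{n+k}(d_n+x)$ converges a.s.\ as $n\to\infty$. Its limit is at most $\ee^{x+x_0}W_1$, and the expectation of this limit increases to $\TT U_k(x)$ as $A\to\infty$. Set
$$D_k(x):=\lim_{A\to\infty}\limsup_{n}\e\big[\pi^+_{n+k}(d_n+x)\big].$$
By \eqref{split}, $\TT U_k\le U_{k+1}\le\TT U_k+D_k$. It remains to show that $D_k=0$.

The inequality $\pi^+\le2(1-\pi^-)\pi^++1_{\{\pi^->1/2\}}$ and \eqref{split} give
$$D_k(x)\le2\big(U_{k+1}(x)-\TT U_k(x)\big)+\p(2\ee^{x+x_0}W_1\ge1).$$
By \eqref{sandwich} and $\TT\Phi=\Phi$, the first term is at most $2(\ee^{x+x_0}-\Phi(x+x_0))$. Since $\Phi(x)\sim\ee^x$ and $W_1$ is integrable,
\begin{equation}\label{small-o}
\sup_kD_k(x)=o(\ee^x),\qquad x\to-\infty.
\end{equation}
Now apply \eqref{key2}, with $\eps=1$ and $h=mj$, to each term of the family defining $\pi^+$. By Lemma \ref{L:pi} and $\e[W_1]=1$,
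$$\e\big[\pi^+_{n+k}(d_n+x)\big]\le2\ee^{mj}\,\e\big[\pi^+_{n+k-j}(d_n+x-mj)\big]+K\ee^{d_n+x-c(n+k)}.$$
Hence $D_k(x)\le2\ee^{mj}D_{k-j}(x-mj)$ for every large $j$. By \eqref{small-o}, this bound tends to $0$ as $j\to\infty$. \qed

\medskip
By Lemma \ref{L:defect} and \eqref{sandwich}, for every $\ell$,
$$U_k(x)=\TT^\ell U_{k-\ell}(x)\le1-\e\Big[\prod_{|u|=\ell}\big(1-\ee^{x+x_0-V(u)}\big)^+\Big].$$
By \eqref{LLN}, $\sup_{|u|=\ell}\ee^{-V(u)}\le W_\ell-\widehat W_\ell+\ee^{-(m-\rho)\ell}$ tends to $0$ in probability. So the right-hand side tends to $\Phi(x+x_0)$. Together with \eqref{sandwich}, this gives $U_k=\Phi(\cdot+x_0)$.

\medskip
\noindent{\bf The second case: \eqref{H4} holds and \eqref{H3} fails.}
Since $\nu<\infty$ a.s., we have $U_{k+1}=\TT U_k$. We show that $U_k$ does not depend on $k$, by a sliding argument.

Fix $i\in\{-1,1\}$. The function $t\mapsto1-\e[\exp(-t\widehat W_\ell)]$ is increasing, and its slope at $0$ is $\e[\widehat W_\ell]$, which tends to $1$ as $\ell\to\infty$. So \eqref{lower} with $y=0$ shows that for every $\eps>0$ there is $\delta\in(0,1)$ such that, for all $k$ and $x$,
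\begin{equation}\label{flat}
U_k(x)\le\delta\quad\Longrightarrow\quad U_{k+i}(x)\le(1+\eps)U_k(x).
\end{equation}
In particular, there is a smallest finite $\kappa$ such that $U_{k+i}\le\kappa U_k$ for all $k$. Suppose that $\kappa>1$, and take $\eps<\kappa-1$ in \eqref{flat}.

By Lemma \ref{L:count}, we may fix $j\ge j_0(1)$ such that $p:=\p(N_j(mj)\ge2)>0$. If $U_k(x)>\delta$, then \eqref{keyU} gives
$$U_{k-j}(x-V(u))\ge\delta':=\tfrac12\ee^{-mj}\delta\qquad\text{whenever }V(u)\le mj.$$
Put $c:=p(1-1/\kappa)\delta'^2$. By \eqref{strict},
$$U_{k+i}(x)\le\TT^j(\kappa U_{k-j})(x)\le\kappa U_k(x)-c\le(\kappa-c)U_k(x).$$
With \eqref{flat}, this yields $\kappa\le\max(1+\eps,\kappa-c)$, a contradiction. Hence $\kappa\le1$ for both values of $i$, which means that $U_k=U_0=\TT U_0$ for all $k$.

The limit $U_0(-\infty)$ is a fixed point of $t\mapsto1-\e[(1-t)^\nu]$, so it equals $0$ or $q$. By \eqref{norm} it is $0$. Moreover,
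$$q/2\ge U_0(-1)\ge\p(M_1\le-2)\,U_0(1)>0 .$$
Thus Proposition \ref{P:ABM} applies to $f(t):=1-U_0(\log t)$, and shows that $U_0$ is a translate of $\Phi$. This completes the proof of Proposition \ref{P:small}. \qed

\section{Proof of Theorem \ref{T:Wei}}\label{S:Wei}

We now assume \eqref{iid} and \eqref{Wei}. Then \eqref{NL} holds. So does \eqref{H3}: since $\e[\ee^{-\xi_1}]\le1$, Jensen's inequality gives
$$\e[W_1\log^+W_1]\le\e\big[\nu\,\ee^{-\xi_1}\log(1+\nu+\ee^{-\xi_1})\big]<\infty .$$
Under \eqref{iid}, $\Theta$ is independent of $X$. It consists of $\nu'$ independent copies of $\xi_1$, where $\P(\nu'=k)=\p(\nu>k)/\e[\nu]$. In particular $\E[\log^+\nu']<\infty$.

\begin{Proposition}\label{P:centre}
Let $g\in\G$ vanish on $(-\infty,0)$. Then $c(g):=\sum_{r\ge0}\int_\r H_r(z)\,\dd z$ belongs to $(0,\infty)$, and $\alpha_n-a_n(g)\to\log c(g)$.
\end{Proposition}

\noindent{\it Proof of Theorem \ref{T:Wei} as a consequence of Proposition \ref{P:centre}.}
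By Proposition \ref{P:gen},
$$1-G_n(\alpha_n+x)\longrightarrow\e\big[\exp(-c(g)\ee^xW_\infty)\big].$$
For $g=1_{[0,\infty)}$ we have $\int H_r=\e[\ee^{-M_r}]$, which gives the first assertion.

Next, let $\varphi=\sum_lt_l1_{(-\infty,x_l]}$ be a finite sum with $t_l>0$. Take $x:=\max_lx_l$ and $g(z):=1-\ee^{-\varphi(x-z)}$. Then
$$1-G_n(\alpha_n+x)=\e\Big[\ee^{-\sum_{|u|=n}\varphi(V(u)-\alpha_n)}\Big],\qquad
c(g)\ee^x=\sum_{r\ge0}\int_\r\ee^z\,\e\Big[1-\ee^{-\sum_{|u|=r}\varphi(z+V(u))}\Big]\dd z.$$
So the limit is the Laplace functional at $\varphi$ of the announced point process. This process has finitely many points below each level, because $c(g)\to0$ as the $t_l$ tend to $0$, by dominated convergence. The numbers of points in finitely many half-lines therefore converge jointly in law, which implies the vague convergence. \qed

\medskip
For Proposition \ref{P:centre} we need a rough bound, obtained by the classical truncation method (see \cite{Nag}).

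\begin{Lemma}\label{L:rough}
For every $\eps\in(0,1)$ there is $K$ such that, for all $r\ge0$ and $w\ge\eps r$,
$$\P(S_r\le mr-w)\le K\ee^{-(1-\eps)\lambda w^b}.$$
\end{Lemma}

\noindent{\it Proof.}
We may take $w\ge1$. Let $t:=(1-\eps/2)\lambda w^{b-1}$, so that $ty\le(1-\eps/2)\lambda y^b$ for $0\le y\le w$. Using $\ee^{-s}\le1-s+s^2\ee^{s^-}$, the inequality $\E[X-m;X\ge-w]\ge0$ and \eqref{Wei}, we get
$$\E[\ee^{-t(X-m)};X\ge-w]\le1+Kt^2 .$$
The probability in question is thus at most $r\P(X<-w)+\exp(-tw+Krt^2)$. Finally, $rt^2=O(w^{2b-1})=o(w^b)$. \qed

\medskip
\noindent{\it Proof of Proposition \ref{P:centre}.}
Since $H_0\le1_{[0,\infty)}$, Lemma \ref{L:FK} gives $H_r(z)\le\P(S_r\le z)$. We use this and Lemma \ref{L:rough} when $z\le mr/2$, and the bound $H_r(z)\le\ee^{-z}$ otherwise. It follows that
\begin{equation}\label{Hr}
H_r(z)\le K\ee^{-c(r+|z|)^b},\qquad r\ge0,\ z\in\r.
\end{equation}
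Hence $0<c(g)<\infty$. We shall prove that for every $y\in\r$,
\begin{equation}\label{up}
\limsup_{n\to\infty}\ee^{\alpha_n}H_n(\alpha_n+y)\le c(g),
\end{equation}
and that
\begin{equation}\label{down}
\liminf_{y\to-\infty}\,\liminf_{n\to\infty}\ee^{\alpha_n}H_n(\alpha_n+y)\ge c(g).
\end{equation}
This is enough. Indeed, Proposition \ref{P:gen} gives
$$\ee^{\alpha_n}H_n(\alpha_n+y)=\ee^{-y}\Phi(y+\alpha_n-a_n(g))+o(1),$$
and $\Phi(x)\sim\ee^x$ at $-\infty$.

Below we write $x:=\alpha_n+y$ and $\omega:=n^{b-1}$. We fix a small $\delta>0$ and put $B:=\frac\lambda2\delta^{b-1}$, which is large. The constants $c_0$, $C_0$ and $C_1$ do not depend on $\delta$. All inequalities are meant for large $n$.

\medskip
\noindent{\bf Step 1: the saddle point and the tilted walk.}
Put $L=ln$ in \eqref{alpha} and divide by $n^b$. The function to be minimized converges uniformly to $\lambda((1-b)l^b+bml^{b-1})$, which has a unique minimum, at $l=m$. So a minimizer $L_n$ satisfies $L_n\sim mn$, and $\alpha_n\sim\lambda(mn)^b$. Let $\theta:=R'(L_n)\sim\lambda bm^{b-1}\omega$. The definition of $\alpha_n$ and the vanishing of the derivative at $L_n$ read
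\begin{equation}\label{saddle}
(1+\theta)\alpha_n=R(L_n)-\theta L_n-nQ(\theta),\qquad L_n=-nQ'(\theta)-\alpha_n.
\end{equation}

Call a step a \emph{drop} if it is smaller than $-\delta n$, and let
$$\Lambda(s):=\log\E[\ee^{-sX};X\ge-\delta n].$$
For $|s|\le B\omega$ and $0\le w\le\delta n$ we have $|s|w\le\frac\lambda2w^b$. By \eqref{Wei} and $\E[\ee^X]<\infty$, each derivative of $\Lambda$ is therefore bounded on $[-B\omega,B\omega]$, uniformly in $n$. The derivatives at $0$ differ from the $(-1)^i\gamma_i$ by less than any power of $1/n$. Since $n\omega^{k_0}\to0$, Taylor's formula gives, on this interval,
\begin{equation}\label{Taylor}
\Lambda=Q+o(1/n),\qquad\Lambda'=Q'+o(1/n),\qquad\Lambda''=O(1).
\end{equation}
We take $\delta$ so small that $\theta\le B\omega/2$. Under $\widetilde\P$, let the steps be i.i.d.\ with law $\ee^{-\theta w-\Lambda(\theta)}1_{\{w\ge-\delta n\}}\P(X\in\dd w)$, the $\Theta_t$ being unchanged and independent of them. These steps have mean $\widetilde m:=-\Lambda'(\theta)\to m$ and bounded variance.

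\medskip
\noindent{\bf Step 2: there is exactly one drop.}
Let $\overline H_r(z)$ be the expectation \eqref{FK} for $H_r(z)$, restricted to the paths without drop. Then $\overline H_r\le H_r$, and $\overline H_r(z)\to H_r(z)$ as $n\to\infty$. By Markov's inequality and \eqref{Taylor},
$$\overline H_r(z)\le\exp\big(B\omega z+r\Lambda(B\omega)\big)\le\exp\big(-B\omega(\tfrac34mr-z)\big).$$
Using this for $z\le mr/2$, and the bound $\ee^{-z}$ otherwise, we get
\begin{equation}\label{Hbar}
\overline H_r(z)\le\ee^{-c_0B\omega(r+|z|)}.
\end{equation}
In particular, $\overline H_n(x)\le\ee^{-c_0Bn^b}=o(\ee^{-\alpha_n})$ if $\delta$ is small.

Choose $m'\in(\delta,m)$ with $2m'^b>m^b$. The probability that two of the first $n$ steps are smaller than $-m'n$ is at most $\exp(-(2+o(1))\lambda(m'n)^b)=o(\ee^{-\alpha_n})$. By Lemma \ref{L:rough}, for small $\eps$, the probability that $S_n\le x$ and that some step lies in $[-m'n,-\delta n)$ is at most
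$$n\int_{\delta n}^{m'n}f_X(-L)\,\P(S_{n-1}\le x+L)\,\dd L\le\exp\Big(-(1-\eps)\lambda n^b\min_{\delta\le l\le m'}\big(l^b+(m-l)^b\big)+o(n^b)\Big).$$
The minimum is larger than $m^b$, so this is also $o(\ee^{-\alpha_n})$ if $\eps$ is small enough. Only paths with $S_n\le x$ contribute to \eqref{FK}. Therefore
\begin{equation}\label{onedrop}
H_n(x)=\sum_{r=0}^{n-1}I_r+o(\ee^{-\alpha_n}),
\end{equation}
where $I_r$ is the contribution of the paths whose only drop is the step $n-r$.

Put $t:=n-r-1$, and let $\Psi$ be the product of the first $t+1$ factors $\psi$ in \eqref{FK}. It does not depend on $X_{t+1}$. We integrate over $X_{t+1}=-L$, use the variable $z=x-S_t+L$, and tilt the first $t$ steps. This gives
$$I_r=\ee^{t\Lambda(\theta)}\int_\r\overline H_r(z)\,\widetilde\E\big[\Psi\,\ee^{\theta S_t}f_X(-L)1_{\{L>\delta n\}}\big]\dd z,\qquad L:=z+S_t-x.$$
Define
$$\Upsilon(L):=R(L_n)+\theta(L-L_n)-R(L).$$
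It is nonnegative for $L>\delta n$, since $R$ is concave there. Substituting $S_t=L-z+x$ and using \eqref{Wei}, \eqref{saddle} and \eqref{Taylor}, we obtain, uniformly in $r$,
\begin{equation}\label{Ir}
\ee^{\alpha_n}I_r=(1+o(1))\int_\r\overline H_r(z)\,\ee^{-\theta z-(r+1)\Lambda(\theta)}\,\widetilde\E\big[\Psi\,\ee^{\Upsilon(L)}1_{\{L>\delta n\}}\big]\dd z.
\end{equation}
With $\Delta:=S_t-t\widetilde m$, the second identity in \eqref{saddle} gives
\begin{equation}\label{LLn}
L-L_n=\Delta+z-(r+1)\widetilde m-y+o(1).
\end{equation}

\medskip
\noindent{\bf Step 3: proof of \eqref{up}.}
Let $\chi(w):=\min(n^{b-2}w^2,\omega|w|)$. We have
$$\Upsilon(L)\le C_0\,\chi(L-L_n)\qquad\text{for all }L>\delta n.$$
For $L\ge L_n/2$, this follows from the bounds $R''=O(n^{b-2})$ and $R'=O(\omega)$ on $[L_n/2,\infty)$. For smaller $L$, it follows from $\Upsilon(L)\le R(L_n)=O(n^b)$. Moreover, $\chi(w+w')\le4\chi(w)+4\omega|w'|$. So by \eqref{LLn} and $\Psi\le1$, the integrand in \eqref{Ir} is at most
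\begin{equation}\label{dom}
\overline H_r(z)\,\ee^{C_1\omega(r+|z|+|y|+1)}\;\widetilde\E\big[\ee^{4C_0\chi(\Delta)}\big].
\end{equation}
By \eqref{Taylor}, $\widetilde\E[\ee^{s\Delta}]\le\ee^{Kns^2}$ for $|s|\le B\omega/2$. Suppose that $B\ge64C_0$. Since $n^{b-2}=o(1/n)$, we get for all $w>0$
$$\widetilde\P(|\Delta|\ge w)\le2\exp\Big(-\min\Big(\frac{w^2}{4Kn},\frac{B\omega w}{4}\Big)\Big)\le2\ee^{-16C_0\chi(w)}.$$
Thus $\ee^{4C_0\chi(\Delta)}$ is bounded in $L^2$. Also $\widetilde\E[\chi(\Delta)]\le Kn^{b-1}\to0$. Hence the expectation in \eqref{dom} tends to $1$, uniformly in $r$.

Suppose in addition that $c_0B\ge2C_1$. Taking the geometric mean of \eqref{Hr} and \eqref{Hbar}, we see that \eqref{dom} is at most $K\ee^{-c(r+|z|)^b}$. For fixed $r$ and $z$, it converges to $H_r(z)$. Now \eqref{up} follows from \eqref{onedrop} and dominated convergence.

\medskip
\noindent{\bf Step 4: proof of \eqref{down}.}
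Fix $r$ and $z$. By \eqref{LLn}, $\widetilde\P(L>\delta n)\to1$. In view of \eqref{Ir}, the inequality $\Upsilon\ge0$ and Fatou's lemma, it suffices to show that
\begin{equation}\label{kill}
\limsup_{n\to\infty}\widetilde\E[1-\Psi]\le\eps(y),
\end{equation}
where $\eps(y)$ does not depend on $r$ and tends to $0$ as $y\to-\infty$.

For all $k\ge1$ and $w\in\r$, we have $G_k(w)\ge\p(\nu\ge1)\,\e[G_{k-1}(w-\xi_1)]$. By the description of $\Theta$, it follows that, conditionally on the walk, the mean of $1-\Psi$ is at most
$$\sum_{i=0}^{t}\E\big[\min(1,K\nu'w)\big]\Big|_{w=G_{n-i}(x-S_i)}.$$
Let $y<0$, and let $E$ be the event that $S_i\ge mi/2+y/2$ for all $i\le n$. Kolmogorov's inequality, applied on dyadic blocks of times, gives
$$\widetilde\P(E^c)\le K\sum_{k\ge0}\frac{2^k}{(|y|+2^k)^2},$$
which tends to $0$ as $y\to-\infty$. By \eqref{up}, $G_n(\alpha_n+y/2)\le2c(g)\ee^{y/2}$ for large $n$, and this is at most $\delta_1$ if $|y|$ is large. So on $E$, Lemma \ref{L:mono}\,(ii) gives
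$$G_{n-i}(x-S_i)\le G_{n-i}(\alpha_n+y/2-mi/2)\le K\ee^{y/2-ci}.$$
Finally, $\sum_{i\ge0}\E[\min(1,K\nu'\ee^{y/2-ci})]$ is finite because $\E[\log^+\nu']<\infty$, and it tends to $0$ as $y\to-\infty$ by dominated convergence. This proves \eqref{kill}, and completes the proof of Proposition \ref{P:centre}. \qed

\begin{thebibliography}{99}

\bibitem{Aid} E. A\"{\i}d\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} {\bf41} (2013), 1362--1426.

\bibitem{ABM} G. Alsmeyer, J. D. Biggins and M. Meiners. The functional equation of the smoothing transform. \emph{Ann. Probab.} {\bf40} (2012), 2069--2105.

\bibitem{BHM} J. Barral, Y. Hu and T. Madaule. The minimum of a branching random walk outside the boundary case. \emph{Bernoulli} {\bf24} (2018), 801--841. Statements are quoted from the 2014 preprint arXiv:1406.6971.

\bibitem{BRV} J. Barral, R. Rhodes and V. Vargas. Limiting laws of supercritical branching random walks. \emph{C. R. Math. Acad. Sci. Paris} {\bf350} (2012), 535--538.

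\bibitem{Big76} J. D. Biggins. The first- and last-birth problems for a multitype age-dependent branching process. \emph{Adv. Appl. Probab.} {\bf8} (1976), 446--459.

\bibitem{Big77} J. D. Biggins. Martingale convergence in the branching random walk. \emph{J. Appl. Probab.} {\bf14} (1977), 25--37.

\bibitem{Bra} M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} {\bf44} (1983), no. 285.

\bibitem{BZ} M. Bramson and O. Zeitouni. Tightness for a family of recursion equations. \emph{Ann. Probab.} {\bf37} (2009), 615--653.

\bibitem{CH} X. Chen and H. Hou. Minimum and extremal process for a branching random walk outside the boundary case. arXiv:2601.07129 (2026).

\bibitem{CE} K. L. Chung and P. Erd\H{o}s. Probability limit theorems assuming only the first moment I. \emph{Mem. Amer. Math. Soc.} {\bf6} (1951).

\bibitem{Ham} J. M. Hammersley. Postulates for subadditive processes. \emph{Ann. Probab.} {\bf2} (1974), 652--680.

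\bibitem{Kin} J. F. C. Kingman. The first birth problem for an age-dependent branching process. \emph{Ann. Probab.} {\bf3} (1975), 790--801.

\bibitem{LS} S. P. Lalley and Y. Shao. On the maximal displacement of a critical branching random walk. \emph{Probab. Theory Related Fields} {\bf162} (2015), 71--96.

\bibitem{Lyo} R. Lyons. A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and Modern Branching Processes}, IMA Vol. Math. Appl. {\bf84}, Springer, 1997, 217--221.

\bibitem{Nag} S. V. Nagaev. Large deviations of sums of independent random variables. \emph{Ann. Probab.} {\bf7} (1979), 745--789.

\bibitem{Shi} Z. Shi. \emph{Branching Random Walks}. Lecture Notes in Math. {\bf2151}, Springer, 2015.

\end{thebibliography}

\end{document}
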